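\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{Security Embedding by Binning a Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the coding theorem of Ly, Liu and Blankenship for the two-level security wiretap channel, where two messages must be hidden from a weak eavesdropper and one of them must also be hidden from a strong one. The original proof of the general rate region uses rate splitting, a two-layer codebook, two external secrecy results and Fourier--Motzkin elimination. It is shown that plain nested binning already achieves this region when the codewords are drawn independently from a suitable mixture of product distributions. The analysis uses only Jensen's inequality and a Chernoff bound. It yields strong rather than weak secrecy and does not need the two side conditions of the original theorem. The known capacity regions of degraded and Gaussian channels are recovered.
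\end{abstract}

\section{Introduction}

A transmitter seldom knows how good the channel of an eavesdropper is. Ly, Liu and Blankenship \cite{LLB} proposed \emph{security embedding} as a response: one code carries a high-security message and a low-security message, a weak eavesdropper learns nothing about either, and a strong eavesdropper still learns nothing about the first. Their central result \cite[Th.~1]{LLB} is an achievable rate region with two auxiliary random variables $U$ and $V$. It supplies the direct part of their capacity theorems for discrete and Gaussian channels.

The proof in \cite{LLB} has two stages. A nested binning scheme handles the case without auxiliary variables. For the general case, the low-security message is split between the two layers of a superposition code, and each layer receives its own randomization. Secrecy is deduced layer by layer from Wyner's analysis \cite{Wyn} and a lemma of Chia and El~Gamal \cite{CE}. Three auxiliary rates are then eliminated.

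Our observation is that the second stage can be avoided by changing the distribution of the codewords in the first. We draw a \emph{pool} of $2^{nI(U;Y)}$ sequences, where $Y$ is the legitimate output, and let every codeword choose its cloud center from the pool independently at random. Given the pool, the codewords are i.i.d. The cloud center is not part of the codeword's label, so nothing has to be split between layers, and the receiver never has to find it. One secrecy estimate then covers both eavesdroppers. The strong one is handled because a mixture dominates each of its terms, and the weak one because a likelihood ratio has mean at most one. No coding theorem, packing lemma or covering lemma is invoked.

Sec.~\ref{sec:rev} recalls the background and the closest earlier techniques. Sec.~\ref{sec:main} states the coding theorem and proves it; the whole proof is in Sec.~\ref{sec:pf}. Sec.~\ref{sec:gauss} applies it to Gaussian channels, and Sec.~\ref{sec:con} closes with some remarks. The converse for degraded channels is given in the Appendix.

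\section{Wiretap Coding: A Review}\label{sec:rev}

For a single eavesdropper with output $Z$, the secrecy capacity is the maximum of $I(V;Y)-I(V;Z)$ over $V\to X\to(Y,Z)$ \cite{Wyn,CK}. It is attained by giving each message a bin of random codewords and feeding a random member of the bin to the prefix channel $p(x|v)$. Other messages can supply the randomness inside a bin. This is the idea of secure multiplex coding \cite{KYO} and of the nested bins in \cite{LLB}.

Binning is not restricted to product input distributions, as the general formulas of Hayashi \cite{Hay} and of Bloch and Laneman \cite{BL} show. These works obtain secrecy from channel resolvability. The step below that bounds the leakage by Jensen's inequality is the one used by Hayashi \cite{Hay} and by Hou and Kramer \cite{HK}. The way a pool of cloud centers limits the information at a channel output is familiar from the image size problem of K\"orner and Marton; see \cite[Ch.~15]{CKbook}.

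Several general methods give strong secrecy for layered codes. They include resolvability and soft covering for superposition codebooks \cite{WO,GCP}, hashing on top of a broadcast code \cite{HM}, and the output statistics of random binning \cite{YAG}. They could be adapted to the present problem. The first two keep a layered code and its coding theorem. The third needs a joint binning theorem, a Slepian--Wolf theorem and a transfer from a source model to the channel. What we add is the choice of a mixture as the codeword distribution, after which the single-layer estimates suffice. We have not found this argument in the literature.

\section{Two-Level Security Wiretap Channel}\label{sec:main}

\subsection{Channel Model}

Let $p(y,z_1,z_2|x)$ be a memoryless channel with finite alphabets. Logarithms are to base $2$. A code of length $n$ has independent uniform messages $M_1$ and $M_2$, a stochastic encoder, and a decoder that estimates both messages from $Y^n$ with average error probability $P_e$. A pair $(R_1,R_2)$ is \emph{achievable} if there are codes whose rates tend to $(R_1,R_2)$ and for which
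\begin{equation}\label{eq:sec}
P_e\to0,\qquad \frac1nI(M_1;Z_1^n)\to0,\qquad \frac1nI(M_1,M_2;Z_2^n)\to0 .
\end{equation}
It is achievable \emph{with strong secrecy} if \eqref{eq:sec} holds without the factors $1/n$. By a diagonal argument, both sets of pairs are closed. The first is the \emph{secrecy capacity region}.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $U\to V\to X\to(Y,Z_1,Z_2)$ be a Markov chain of finite random variables. Every nonnegative pair $(R_1,R_2)$ with
\begin{equation}\label{eq:reg}
\begin{array}{rcl}
R_1&\le& I(V;Y|U)-I(V;Z_1|U)\\
R_1+R_2&\le& I(V;Y)-I(V;Z_2)
\end{array}
\end{equation}
is achievable with strong secrecy. In particular, so is every nonnegative pair with
\begin{equation}\label{eq:reg0}
\begin{array}{rcl}
R_1&\le& I(X;Y)-I(X;Z_1)\\
R_1+R_2&\le& I(X;Y)-I(X;Z_2).
\end{array}
\end{equation}
\end{theorem}

Condition \eqref{eq:reg0} is \eqref{eq:reg} with $V=X$ and $U$ constant. Theorem~\ref{thm:main} contains \cite[Th.~1]{LLB}, which asserts \eqref{eq:sec} under the further hypotheses $X\to Z_1\to Z_2$ and $I(U;Y)\ge I(U;Z_2)$. Our proof has no use for these hypotheses, although we do not claim that dropping them enlarges the overall region.

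The following picture motivates the construction but is not used in the proof. With a pool of rate $I(U;Y)$, the legitimate receiver still obtains information at the full rate $I(V;Y)$. The weak eavesdropper obtains at most $I(V;Z_2)$. The strong eavesdropper obtains at most $I(U;Y)+I(V;Z_1|U)$, even if it is told the cloud center. Subtracting the last two rates from the first gives the two bounds in \eqref{eq:reg}.

For degraded channels the region is the best possible. The next theorem is \cite[Ths.~3 and 4]{LLB}, now with strong secrecy. Its converse part is proved in Appendix~\ref{app:conv}.

\begin{theorem}\label{thm:cap}
Suppose that $X\to Z_1\to Z_2$ and $X\to Y\to Z_2$. Then the secrecy capacity region is the union of the regions \eqref{eq:reg} over all $p(u,v)p(x|v)$, and all of it is achievable with strong secrecy. If also $X\to Y\to Z_1$, it is the union of the regions \eqref{eq:reg0} over all $p(x)$.
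\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf}

Call a sequence of nonnegative random variables $\xi=\xi_n$ \emph{negligible} if $\E\log(1+\xi)\to0$.

\begin{lemma}\label{lem}
\begin{enumerate}
\item[(a)] The sum and the product of two negligible variables are negligible.
\item[(b)] If $\xi\ge0$ has a negligible conditional expectation, then $\xi$ is negligible.
\item[(c)] If $A_1,A_2,\ldots$ are i.i.d.\ with negative mean and $\E2^{sA_1}<\infty$ for $s$ near $0$, then $\xi=2^{A_1+\cdots+A_n}$ is negligible.
\end{enumerate}
\end{lemma}

\emph{Proof:} For (a), both $1+\xi+\eta$ and $1+\xi\eta$ are at most $(1+\xi)(1+\eta)$. Part (b) is Jensen's inequality. For (c), $\E2^{sA_1}$ equals $1$ at $s=0$ and has negative slope there, so it is below $1$ for some $s\in(0,1]$. Then $\E\xi^s\to0$, and $(1+\xi)^s\le1+\xi^s$ gives $s\,\E\log(1+\xi)\le\log(1+\E\xi^s)\to0$. \hfill$\square$

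\medskip

We may assume $R_1+R_2>0$. By closedness we may also multiply both rates by a factor slightly below $1$. Hence there is a $\delta>0$ with
\begin{equation}\label{eq:slack}
\begin{array}{rcll}
R_1+\delta&<&I(V;Y|U)-I(V;Z_1|U)&\quad\mbox{if }R_1>0,\\
R_1+R_2+2\delta&<&I(V;Y)-I(V;Z_2).
\end{array}
\end{equation}
If $R_1=0$, then $M_1$ is constant and every statement about $Z_1$ below is to be omitted. Boldface denotes sequences of length $n$, and $p$ applied to sequences is a product distribution. Set sizes are rounded up; the resulting bounded factors are harmless by Lemma~\ref{lem}(a).

\emph{Codebook generation.} Draw a pool of $K=2^{nI(U;Y)}$ independent sequences $\bu_1,\ldots,\bu_K$ from $p(\bu)$, and form the mixture
\[
\mu(\bv)=\frac1K\sum_{k=1}^Kp(\bv|\bu_k).
\]
Put $T=I(V;Y)-R_1-R_2-\delta>0$. For each label $j=(m_1,m_2,t)$, whose components take $2^{nR_1}$, $2^{nR_2}$ and $2^{nT}$ values, draw a codeword $\bv_j$ independently from $\mu$. That is, choose $k_j$ uniformly and then draw $\bv_j$ from $p(\cdot|\bu_{k_j})$. There are $N=2^{n(I(V;Y)-\delta)}$ labels. Each value of $m_1$ has a bin of $L_1=N2^{-nR_1}$ labels, and each value of $(m_1,m_2)$ has a bin of $L_2=2^{nT}$ labels. Let $\mathcal C$ denote the pool and the codewords together.

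\emph{Encoding.} Complete $(M_1,M_2)$ to a label $J$ by choosing $t$ uniformly. Pass $\bV=\bv_J$ through $p(x|v)$ letter by letter and transmit the result.

Let $\bU=\bu_{k_J}$, let $\bW$ be any one of the outputs $\bY,\bZ_1,\bZ_2$, and write $\mu(\bw)=\frac1K\sum_kp(\bw|\bu_k)$ for its distribution given the pool. Let $\mathcal G$ consist of the pool, $J$, $k_J$, $\bV$ and $\bW$. Given $\mathcal G$, every codeword that was not sent still has distribution $\mu$, so
\begin{equation}\label{eq:other}
\E[\,p(\bW|\bv_j)\mid\mathcal G\,]=\mu(\bW)\qquad\mbox{for }j\ne J.
\end{equation}
Averaged over the code, $(\bU,\bV,\bW)$ is i.i.d.\ with letter distribution $p(u,v,w)$. Thus $\log\frac{p(\bW|\bV)}{p(\bW)}$ and $\log\frac{p(\bW|\bV)}{p(\bW|\bU)}$ are sums of $n$ i.i.d.\ terms with means $I(V;W)$ and $I(V;W|U)$, respectively. By Lemma~\ref{lem}(c), the four variables
\begin{align*}
\alpha&=N\,\frac{p(\bY)}{p(\bY|\bV)},&
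\beta&=\frac NK\,\frac{p(\bY|\bU)}{p(\bY|\bV)},\\
\gamma_1&=\frac K{L_1}\,\frac{p(\bZ_1|\bV)}{p(\bZ_1|\bU)},&
\gamma_2&=\frac{2^{n\delta}}{L_2}\,\frac{p(\bZ_2|\bV)}{p(\bZ_2)}
\end{align*}
are negligible. Indeed, $I(V;Y)=I(U;Y)+I(V;Y|U)$, so the mean exponent per letter is $-\delta$ for $\alpha$ and $\beta$. For $\gamma_1$ and $\gamma_2$ it is the left side minus the right side of the first and second line of \eqref{eq:slack}, respectively.

\emph{Decoding at the legitimate receiver.} The receiver chooses a label $j$ that maximizes $p(\bY|\bv_j)$. It can err only if
\[
S=\sum_{j\ne J}\frac{p(\bY|\bv_j)}{p(\bY|\bV)}
\]
is at least $1$, so $\E P_e\le\E\log(1+S)$. By \eqref{eq:other}, $\E[S|\mathcal G]\le N\mu(\bY)/p(\bY|\bV)$. One term of $\mu(\bY)$ is $p(\bY|\bU)/K$. The other $K-1$ pool members are independent of $(\bU,\bV,\bY)$, and each contributes $p(\bY)/K$ on average. Therefore
\[
\E[S\mid\bU,\bV,\bY]\le\alpha+\beta ,
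\]
and Lemma~\ref{lem}(a),(b) give $\E P_e\to0$.

\emph{Security at the eavesdroppers.} Let $(M,\bZ,L)$ be either $(M_1,\bZ_1,L_1)$ or $((M_1,M_2),\bZ_2,L_2)$. Given $\mathcal C$ and $M=m$, the distribution $q(\bz|m)$ of $\bZ$ is the average of $p(\bz|\bv_j)$ over the $L$ labels in the bin of $m$. The label $J$ lies in the bin of $M$, so \eqref{eq:other} gives $\E[q(\bZ|M)|\mathcal G]\le\mu(\bZ)+p(\bZ|\bV)/L$. Hence
\begin{equation}\label{eq:leak}
I(M;\bZ|\mathcal C)\le\E\log\frac{q(\bZ|M)}{\mu(\bZ)}\le\E\log\left(1+\frac{p(\bZ|\bV)}{L\,\mu(\bZ)}\right).
\end{equation}
The gap in the first inequality is the expected divergence of the output distribution given $\mathcal C$ from $\mu$. The second inequality is Jensen's, applied given $\mathcal G$.

It remains to see that the last fraction in \eqref{eq:leak} is negligible. For $\bZ_1$ it is at most $\gamma_1$, because $\mu(\bZ_1)\ge p(\bZ_1|\bU)/K$. For $\bZ_2$ it equals
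\[
\gamma_2\cdot2^{-n\delta}\,\frac{p(\bZ_2)}{\mu(\bZ_2)} .
\]
Given the pool, $\bZ_2$ has distribution $\mu$, so $\E[p(\bZ_2)/\mu(\bZ_2)]\le1$. The factor multiplying $\gamma_2$ thus has mean at most $2^{-n\delta}$, and the product is negligible by Lemma~\ref{lem}(a),(b).

We have shown that the average over $\mathcal C$ of $P_e+I(M_1;\bZ_1)+I(M_1,M_2;\bZ_2)$ tends to zero. For each $n$, some code does at least as well as the average. This proves Theorem~\ref{thm:main}. \hfill$\square$

\section{Gaussian Two-Level Security Wiretap Channels}\label{sec:gauss}

Take $d$ independent subchannels with unit-variance Gaussian noise. In subchannel $l$, the power gains to $Y$, $Z_1$ and $Z_2$ are $a_l$, $b_{1,l}$ and $b_{2,l}$, where $b_{1,l}\ge b_{2,l}$, and the input has average power at most $P_l$. Put
\[
C_i=\sum_{l=1}^d\left[\frac12\log\frac{1+a_lP_l}{1+b_{i,l}P_l}\right]^+,\qquad i=1,2.
\]
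It is known that $C_i$ is the secrecy capacity against $Z_i$ alone (\cite{LH} for $d=1$, and \cite{LYT} in general). The following is \cite[Ths.~5 and 7]{LLB}, again with strong secrecy. In the language of that paper, these channels are \emph{perfectly embeddable}.

\begin{theorem}\label{thm:gauss}
The secrecy capacity region consists of the nonnegative pairs with $R_1\le C_1$ and $R_1+R_2\le C_2$. All of it is achievable with strong secrecy.
\end{theorem}

\emph{Proof:} A two-level code is a wiretap code for $M_1$ against $Z_1$, and also for $(M_1,M_2)$ against $Z_2$. This gives the converse.

For the direct part, fix $\theta<1$. Let $V=X$ have independent centered Gaussian components, with variance $\theta P_l$ if $a_l>b_{2,l}$ and variance $0$ otherwise. Let $U=(X_l:a_l\le b_{1,l})$. As $\theta\uparrow1$, the right sides of \eqref{eq:reg} tend to $C_1$ and $C_2$. The argument of Sec.~\ref{sec:pf} holds with output densities in place of probabilities. Lemma~\ref{lem}(c) applies because the log-likelihood ratios are quadratic polynomials in Gaussian variables.

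To meet the power constraints, let $F$ indicate that $\bV$ violates one of them. Averaged over the code, $\Pr(F=1)\to0$ by the law of large numbers, so we may add this probability to the sum used to select the code. Now transmit the zero word whenever $F=1$. This raises $P_e$ by at most $\Pr(F=1)$. Each eavesdropper's new output can be simulated from its old output and $F$, so each leakage rises by at most $H(F)\to0$. \hfill$\square$

\section{Concluding Remarks}\label{sec:con}

The general security embedding region is achieved by ordinary nested binning, with the auxiliary variable $U$ entering only through the distribution of the codewords. The code still has clouds, but they are unrelated to the bins, and this is what removes rate splitting and the layer-by-layer analysis.

The proof does not depend on there being two messages or two eavesdroppers. Take finitely many messages of total rate below $I(V;Y)$, and finitely many requirements that a set $B$ of messages be hidden from an output $Z$. Estimate \eqref{eq:leak} applies to each requirement with $L=N2^{-n\sum_{i\in B}R_i}$, and either treatment of $\mu(\bZ)$ may be used. One code therefore meets all the requirements, provided that each satisfies
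\[
\sum_{i\in B}R_i<\max\{I(V;Y)-I(V;Z),\ I(V;Y|U)-I(V;Z|U)\}.
\]
The result of \cite{LLB} on the wiretap channel of type II rests on a separate argument with coset codes, and we have not treated it.

\appendix

\section{Proof of Theorem~\ref{thm:cap}}\label{app:conv}

Only the converse remains. We use the auxiliary variables of \cite{LLB} and the sum identity of \cite{CK} in telescoping form. Let $(R_1,R_2)$ be achievable, and put $M=(M_1,M_2)$ and $U_i=(Y^{i-1},Z_{1,i+1}^n)$. Let $Q$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Set $U=(Q,U_Q)$ and $V=(M,U)$, and let $X,Y,Z_1,Z_2$ be the letters at time $Q$. Since the channel is memoryless, $U\to V\to X\to(Y,Z_1,Z_2)$.

Fano's inequality gives $H(M|Y^n)=o(n)$. Together with \eqref{eq:sec}, it yields
\begin{align*}
nR_1-o(n)&\le H(M|Z_1^n)-H(M|Y^n)\\
&=\sum_{i=1}^n\left[H(M|U_i,Z_{1,i})-H(M|U_i,Y_i)\right]\\
&=n\left[I(V;Y|U)-I(V;Z_1|U)\right],
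\end{align*}
where the sum telescopes because $(U_i,Y_i)$ and $(U_{i+1},Z_{1,i+1})$ are the same collection of variables.

Let $\tilde Z_i=(Z_{2,k}:k\ne i)$. By the two degradedness assumptions, $\tilde Z_i$ is obtained from $U_i$ through a channel whose noise is independent of $(M,U_i,Y_i,Z_{2,i})$. Therefore
\begin{align*}
n(R_1+R_2)-o(n)&\le I(M;Y^n|Z_2^n)\le\sum_{i=1}^nI(M,U_i,\tilde Z_i;Y_i|Z_{2,i})\\
&=\sum_{i=1}^nI(M,U_i;Y_i|Z_{2,i})\le nI(V;Y|Z_2).
\end{align*}
Moreover $I(V;Y|Z_2)=I(V;Y)-I(V;Z_2)$, because $V\to Y\to Z_2$. So \eqref{eq:reg} holds up to $o(1)$.

To pass to the limit, we bound the alphabets. The right sides of \eqref{eq:reg} are determined by $p(x)$ and the three numbers $H(Y|U)-H(Z_1|U)$, $H(Y|V)-H(Z_1|V)$ and $H(Y|V)-H(Z_2|V)$. These are $|\mathcal X|+2$ averages over $u$, so by Carath\'eodory's theorem they are preserved by a reweighting supported on $|\mathcal X|+3$ values of $U$. For each such value $u$, a reweighting supported on $|\mathcal X|+2$ values of $V$ likewise preserves $p(x|u)$ and the contributions of $u$ to the last two numbers. The distributions now lie in a compact set, and a limit point satisfies \eqref{eq:reg} exactly.

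Finally, if also $X\to Y\to Z_1$, then
\[
I(V;Y|U)-I(V;Z_1|U)=I(V;Y|U,Z_1)\le I(X;Y|Z_1)=I(X;Y)-I(X;Z_1).
\]
In the same way $I(V;Y)-I(V;Z_2)\le I(X;Y)-I(X;Z_2)$, so \eqref{eq:reg} implies \eqref{eq:reg0}. \hfill$\square$

\end{document}
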